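\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\g}{\gamma}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tS}{\widetilde{\Sigma}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the uniqueness of\\ piecewise geodesic Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note, we give a short proof of a theorem of Bonk, Junnila, Rohde, and
Wang: a relative isotopy class of Jordan curves through $n\ge 3$ points of the
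Riemann sphere contains at most one $C^1$ curve each of whose edges is a
hyperbolic geodesic in the complement of the others. Every such edge comes with
a conformal coordinate with values in a strip. We show that the largest offset
between the strip coordinates of two isotopic curves is subharmonic, for a
combinatorial reason. It follows that two of these coordinates differ by a
translation, which forces the curves to coincide.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Fix $n\ge 3$ distinct points $z_1,\dots,z_n\in\Chat=\C\cup\{\infty\}$, called
\emph{vertices}. They divide any Jordan curve $\g$ through them into open arcs
$\g_1,\dots,\g_n$, its \emph{edges}. Following Marshall, Rohde, and Wang
\cite{MRW}, we say that $\g$ is \emph{piecewise geodesic} if, for every $j$, the
edge $\g_j$ is a hyperbolic geodesic of the simply connected domain
\[
D_j=(\Chat\smallsetminus\g)\cup\g_j .
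\]
By a \emph{smooth} curve we mean one that is $C^1$, also at the vertices.

Bonk, Junnila, Rohde, and Wang proved that two smooth piecewise geodesic curves
that are isotopic relative to the vertices are equal \cite[Thm.\,3.1]{BJRW}.
Since minimizers of the Loewner energy \cite{RW} are smooth and piecewise
geodesic \cite[Sec.\,2.4]{BJRW}, this gives the uniqueness of the minimizer in
each isotopy class. The results of \cite{BJRW} on accessory parameters and
grafting build on it as well.

We reprove this theorem in full (Theorem~\ref{thm:main}). In
Section~\ref{sec:prelim}, we attach a strip coordinate to each edge and observe
that the imaginary part of a single such coordinate, known on a small disk up to
an additive constant, determines the whole curve (Lemma~\ref{lem:rigid}). In
Section~\ref{sec:unique}, we find two coordinates of isotopic curves whose
imaginary parts differ by a constant. They are found by maximizing the explicit
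expression \eqref{eq:v} over paths in a tree. The analysis involved is limited
to Carath\'eodory's theorem, the identity theorem, the maximum principle, and
Liouville's theorem for subharmonic functions.

\subsection{Comments and discussions}

The closest earlier work is \cite[Sec.\,3]{BJRW}, which contains the only other
proof that we know of. We use none of its lemmas, but we owe to it the setting
(heights in a strip, and a tree in the universal cover), the plan of producing a
bounded subharmonic function on the punctured sphere, and the tangent argument
that opens the proof of Lemma~\ref{lem:bounded}.

The difference lies in the function. In \cite{BJRW}, each lifted edge is given a
potential on the entire universal cover by solving a Dirichlet problem in every
tile. The moduli of these potentials along the second curve are the boundary
data for a second round of Dirichlet problems. To see that the result is
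subharmonic, one first proves that the modulus of each potential is subharmonic,
then proves an inequality between neighboring potentials, and then combines the
two \cite[Lem.\,3.3--3.6]{BJRW}. A strict form of the inequality finishes the
proof.

Here there are no global potentials, no Dirichlet problems, and no comparison
inequalities. Our function is by definition a maximum of harmonic functions, as
in the classical gluing lemma for subharmonic functions. To check that the pieces
fit together, we add, delete, or replace one term at the end of a path
(Lemma~\ref{lem:exchange}). The identity theorem finishes the proof.

Related uniqueness theorems were obtained by Peltola and Wang \cite{PW} for
disjoint chords, by way of real rational functions, and by Bonk and Eremenko
\cite{BE} for two disjoint arcs. Martino and Wang \cite{MW} recently used
holomorphic motions to prove uniqueness for the analogous minimization problem
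for the M\"obius energy.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\g$ and $\hg$ are piecewise geodesic curves with vertices
$z_1,\dots,z_n$, and $\Sigma=\Chat\smallsetminus\{z_1,\dots,z_n\}$.

\subsection{Strip maps}

Let $S=\{w\in\C:|\Im w|<1\}$. The geodesic property of $\g_j$ means that there
is a conformal map $f$ of $S$ onto $D_j$ with $f(\R)=\g_j$. We call $f$ a
\emph{strip map} of $\g$. For given $j$, it is unique up to precomposition with
$w\mapsto\pm w+t$, $t\in\R$.

The two halves of $S$ are mapped onto the two components of
$\Chat\smallsetminus\g$. By Carath\'eodory's theorem, a conformal map of the disk
onto a Jordan domain extends to a homeomorphism of the closures
\cite[Thm.\,2.6]{Pom}. Hence $f$ extends continuously to the lines
$\Im w=\pm1$ and maps each of them onto the arc
$\g\smallsetminus\overline{\g_j}$. This arc contains $n-2\ge1$ vertices, while
$f(S)$ contains none.

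\begin{lem}\label{lem:rigid}
Let $f$ and $\hf$ be strip maps of $\g$ and $\hg$. If $\Im\hf^{-1}-\Im f^{-1}$
is constant on some disk in $f(S)\cap\hf(S)$, then $\g=\hg$.
\end{lem}

\begin{proof}
On that disk, the holomorphic function $\hf^{-1}-f^{-1}$ is a constant $\kappa$.
By the identity theorem,
\[
f(w)=\hf(w+\kappa)\qquad\text{for all } w\in S\cap(S-\kappa),
\]
and this intersection is a nonempty strip. If $\kappa\notin\R$, then $S-\kappa$
contains one of the boundary lines of $S$, and so contains a point $w_0$ for
which $f(w_0)$ is a vertex. Letting $w\to w_0$, we find the vertex
$\hf(w_0+\kappa)$ in $\hf(S)$, which is impossible. So $\kappa$ is real, and
\[
\g=f(\R)\cup\big(\Chat\smallsetminus f(S)\big)
  =\hf(\R)\cup\big(\Chat\smallsetminus \hf(S)\big)=\hg.\qedhere
\]
\end{proof}

\subsection{Tiles and height functions}

Let $\Pi\colon\tS\to\Sigma$ be the universal cover. The closures in $\Sigma$ of
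the two components of $\Chat\smallsetminus\g$ are simply connected, so they lift
homeomorphically. We call their lifts \emph{tiles}, and the lifts of the edges
\emph{walls}. Each tile is a closed set bounded by $n$ walls, and every point has
a neighborhood meeting at most two tiles. Call two tiles \emph{adjacent} if they
share a wall. Since every wall separates $\tS$, this makes the set of tiles into
a tree, whose distance we denote by $d$. The deck group acts on this tree with
two orbits of tiles.

If the tiles $T$ and $T'$ share a wall over $\g_j$, then $\Pi$ maps the interior
of $T\cup T'$ conformally onto $D_j$. Take a strip map $f\colon S\to D_j$ that
sends the upper half of $S$ into $\Pi(T')$, and define the \emph{height function}
\[
u_{T,T'}=\Im\,(f^{-1}\circ\Pi).
\]
It does not depend on the choice of $f$. It is harmonic in the interior of
$T\cup T'$, positive in the interior of $T'$, and extends to a continuous
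function $T\cup T'\to[-1,1]$ with
\begin{equation}\label{eq:u}
u_{T,T'}=
\begin{cases}
\phantom{-}0 & \text{on the wall } T\cap T',\\
-1 & \text{on the other walls of } T,\\
\phantom{-}1 & \text{on the other walls of } T'.
\end{cases}
\end{equation}
Note also that $u_{T',T}=-u_{T,T'}$.

The curves $\g$ and $\hg$ are \emph{isotopic relative to the vertices} if there
is a continuous family $(\Phi_t)_{t\in[0,1]}$ of homeomorphisms of $\Chat$
fixing each vertex, with $\Phi_0=\mathrm{Id}$ and $\Phi_1(\g)=\hg$.%
\footnote{This is the form of the hypothesis used in \cite[Sec.\,3]{BJRW}. It is
equivalent to ask only for a continuous family of Jordan curves through the
vertices that joins $\g$ to $\hg$. Indeed, a Jordan curve through the vertices
whose edges lie in sufficiently small neighborhoods of the corresponding edges of
a given one is isotopic to it in the above sense \cite[Ch.\,11]{BM}, and $[0,1]$
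is connected.}
Lifting this family, starting from the identity, we obtain at $t=1$ a
homeomorphism $\widetilde\Phi$ of $\tS$ that commutes with the deck group. The
sets $\hT:=\widetilde\Phi(T)$ are the tiles of $\hg$, so one tree indexes both
tilings. We write $\hu_{T,T'}$ for the height function of $\hg$ associated with
the pair $(\hT,\hT')$.

\section{Uniqueness of smooth piecewise geodesic curves}\label{sec:unique}

In this section, we prove the theorem of \cite{BJRW}.

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $\g$ and $\hg$ be $C^1$ piecewise geodesic Jordan curves
with vertices $z_1,\dots,z_n$. If $\g$ and $\hg$ are isotopic relative to the
vertices, then $\g=\hg$.
\end{thm}

Informally, each of the two tilings assigns to a point $x\in\tS$ a position in
the tree, and we measure the offset between the two positions. We count the steps
from a wall of $\g$ near $x$ to a wall of $\hg$ near $x$, and correct the count
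at both ends by the height of $x$.

To be precise, a \emph{chain} is a path $P=(T_0,\dots,T_m)$ in the tree, with
$m\ge1$ and without backtracking. We set
\begin{equation}\label{eq:v}
v_P=(m-1)-u_{T_0,T_1}+\hu_{T_{m-1},T_m}
\quad\text{on}\quad
K_P=(T_0\cup T_1)\cap(\hT_{m-1}\cup\hT_m).
\end{equation}
The function $v_P$ is continuous on the closed set $K_P$ and harmonic in its
interior. The key observation is that when maximizing $v_P(x)$ over $P$, we may
take $x$ to be an interior point.

\begin{lem}\label{lem:exchange}
If $x\in K_P$ and $v_P(x)>0$, then there is a chain $Q$ such that $x$ lies in the
interior of $K_Q$ and $v_Q(x)\ge v_P(x)$.
\end{lem}

\begin{proof}
Suppose that $x$ is not interior to $T_0\cup T_1$. Then $x$ lies on a wall that
$T_0$ or $T_1$ shares with a third tile $T$. In the latter case
$u_{T_0,T_1}(x)=1$, so that $0<v_P(x)\le m-1$ and hence $m\ge2$. We modify $P$ as
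follows.
\[
\begin{array}{l|c|l|c}
\text{case} & u_{T_0,T_1}(x) & \text{new chain} & \text{change in } v_P(x)\\
\hline
x\in T\cap T_0 & -1 & (T,T_0,T_1,\dots,T_m) & 0\\
x\in T\cap T_1,\ T=T_2 & 1 & (T_1,T_2,\dots,T_m) & 0\\
x\in T\cap T_1,\ T\ne T_2 & 1 & (T,T_1,T_2,\dots,T_m) & +1
\end{array}
\]
The new chain still ends with $T_{m-1},T_m$, and $x$ lies on the wall between its
first two tiles, where the new height function vanishes. This gives the last
column, and shows that $x$ is now interior to the union of the first two tiles.

Since $v_P=(m-1)-\hu_{T_m,T_{m-1}}+u_{T_1,T_0}$, the definition \eqref{eq:v} is
unchanged if we reverse the chain and exchange the two curves. So we can treat
the other end of the chain in the same way, which leaves the first two tiles as
they are.
\end{proof}

Smoothness enters only through the following bound.

\begin{lem}\label{lem:bounded}
There is a constant $C$ such that $d(T,T')\le C$ whenever
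$T\cap\hT'\ne\emptyset$.
\end{lem}

\begin{proof}
The two edges of $\g$ at a vertex leave it in opposite directions, so an edge of
$\hg$ ending there is tangent to at most one of these two directions. Near the
vertex it therefore stays in one of the domains $D_j$. Consequently, each end of
a wall of $\hg$ stays in one lift of some $D_j$ and meets at most one wall of
$\g$. The remaining compact part meets finitely many.

Thus $\partial\hT'$ meets finitely many walls of $\g$. Any other wall of $\g$
that meets $\hT'$ is contained in it, and there are at most $n$ of these because
$\Pi$ is injective on $\hT'$. So the connected set $\hT'$ meets only finitely
many walls, and hence finitely many tiles, of $\g$. The resulting bound is
uniform in $T'$, as there are only two tiles up to deck transformations and these
commute with $\widetilde\Phi$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
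For $x\in\tS$, define
\[
\rho(x)=\max\big(\{0\}\cup\{v_P(x): P \text{ is a chain with } x\in K_P\}\big).
\]
A chain is determined by its first and last tiles, so the closed sets $K_P$ form
a locally finite family. Hence the maximum exists and $\rho$ is upper
semicontinuous. If $K_P\neq\emptyset$, then $m\le C+2$ by
Lemma~\ref{lem:bounded}, so $0\le\rho\le C+3$. Deck transformations permute the
functions $v_P$, so $\rho$ descends to $\Sigma$.

The function $\rho$ is subharmonic. Indeed, the sub-mean value inequality is
trivial at a point $x$ with $\rho(x)=0$. If $\rho(x)>0$, then
Lemma~\ref{lem:exchange} provides a chain $Q$ such that
\begin{equation}\label{eq:touch}
v_Q \text{ is harmonic near } x,\qquad v_Q\le\rho,\qquad v_Q(x)=\rho(x),
\end{equation}
and the inequality follows from the mean value property of $v_Q$. A bounded
subharmonic function on the sphere minus finitely many points is constant
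\cite[Sec.\,3.6]{Ran}, so $\rho$ is constant.

Suppose that $\g\ne\hg$. No Jordan curve properly contains another, so we can
choose $x\in\tS$ over a point of $\g\smallsetminus\hg$. Then $x$ lies on a wall
$T_0\cap T_1$ of $\g$ and in the interior of a tile $\hT$ of $\hg$. Label the
first two tiles so that $d(T_1,T)<d(T_0,T)$, and let $P=(T_0,T_1,\dots,T_m)$ be
the chain from $T_0$ to $T_m=T$. Then
\[
\rho(x)\ge v_P(x)=(m-1)+\hu_{T_{m-1},T_m}(x)>0,
\]
so there is a chain $Q$ as in \eqref{eq:touch}. Since $\rho$ is constant, the
harmonic function $v_Q$ has a local maximum at $x$, and is therefore constant
near $x$. By \eqref{eq:v}, this says that $\Im\hf^{-1}-\Im f^{-1}$ is constant
near $\Pi(x)$ for some strip maps $f$ of $\g$ and $\hf$ of $\hg$.
Lemma~\ref{lem:rigid} gives $\g=\hg$, a contradiction.
\end{proof}

\begin{remark}
The analytic part of the argument needs $n\ge3$ only in Lemma~\ref{lem:rigid}.
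For $n=2$, two circles meeting at the vertices at an angle $\theta$ have strip
coordinates that differ by a translation with imaginary part $\pm\theta/\pi$,
and uniqueness fails.
\end{remark}

\end{document}
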